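\documentclass[11pt]{amsart}

\usepackage{geometry}
\usepackage{amsfonts,amssymb,bm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\lct}{\operatorname{lct}}
\newcommand{\mult}{\operatorname{mult}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title[Uniform decompositions for Iitaka dimensions]{A short proof of the uniform decomposition theorem for Iitaka dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Assuming non-vanishing, Chen, Han, and Liu proved that pseudo-effective lc pairs with DCC coefficients have uniform decompositions preserving the invariant Iitaka dimension, and they constructed uniform rational polytopes on which this dimension is constant. We give short proofs of both theorems. They rest on one criterion for pseudo-effectivity: outside a fixed finite set of values, coefficients may be lowered by a fixed factor, and inside that set only their rational linear relations have to be kept as well.
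\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
Throughout, the ground field is $\mathbb C$.

A pair with real coefficients is often studied by writing its boundary as a convex combination of better boundaries. In boundedness problems this has to be done uniformly, with weights and coefficient sets that do not depend on the variety. For log canonicity, such decompositions were found by Nakamura \cite[Theorem 1.6]{Nak16} and by Han, Liu, and Shokurov \cite[Theorem 5.6]{HLS19}. Chen, Han, and Liu \cite{CHL22} obtained them for Iitaka dimensions, with a view to their work on effective log Iitaka fibrations \cite{CHL23}.

The purpose of this note is to give a short proof of their main theorem.

\begin{thm}[{\cite[Theorem 1.1]{CHL22}}]\label{thm: dcc}
Fix a positive integer $d$ and a DCC set $\Gamma\subset[0,1]$, and suppose that Conjecture \ref{conj: nv} is true in dimension $d$. One can choose a DCC set $\Gamma_0\subset[0,1]$ and weights $a_1,\dots,a_k\in(0,1]$ with sum $1$, in terms of $d$ and $\Gamma$ alone, with the following property.

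Let $(X/Z,B)$ be an lc pair of dimension $d$ with $B\in\Gamma$ and $K_X+B$ pseudo-effective over $Z$, and suppose that every component of $B$ is $\Qq$-Cartier. Then $B=\sum_{i=1}^ka_iB_i$ for some $\Rr$-divisors $B_i\geq0$ such that, for all $i$,
\begin{enumerate}
\item $B_i\in\Gamma_0$,
\item $(X,B_i)$ is lc, and
\item $\kappa(X/Z,K_X+B_i)=\kappa_\iota(X/Z,K_X+B)\geq0$.
\end{enumerate}
\end{thm}

\begin{conj}[Non-vanishing]\label{conj: nv}
For every lc pair $(X/Z,B)$ with $K_X+B$ pseudo-effective over $Z$, there is an $\Rr$-divisor $G\geq0$ with $K_X+B\sim_{\Rr,Z}G$.
\end{conj}

Conjecture \ref{conj: nv} follows from the good minimal model theorem announced in the recent preprints \cite{OAI26} and \cite[Theorem 1.1]{HJL26}. We do not use these, and keep the conjecture as a hypothesis.

Our argument also proves the second main theorem of \cite{CHL22}. The \emph{rational envelope} of $\bm v_0\in\Rr^m$ is the common zero set of the affine functions with rational coefficients that vanish at $\bm v_0$.

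\begin{thm}[{\cite[Theorem 1.4]{CHL22}}]\label{thm: polytope}
Fix a positive integer $d$ and a point $\bm v_0=(v_1^0,\dots,v_m^0)\in\Rr_{\geq0}^m$, and suppose that Conjecture \ref{conj: nv} is true in dimension $d$. Then $\bm v_0$ has an open neighborhood $V_0$ in its rational envelope, determined by $d$ and $\bm v_0$, with the following property.

Let $X\to Z$ be a projective morphism of normal quasi-projective varieties with $\dim X=d$, let $D_1,\dots,D_m\geq0$ be Weil divisors on $X$, and write $B(\bm v):=\sum v_iD_i$. If $(X,B(\bm v_0))$ is lc and $K_X+B(\bm v_0)$ is pseudo-effective over $Z$, then for all $\bm v\in V_0$,
\begin{enumerate}
\item $(X,B(\bm v))$ is lc,
\item $\kappa_\iota(X/Z,K_X+B(\bm v))=\kappa_\iota(X/Z,K_X+B(\bm v_0))\geq0$, and
\item this number equals $\kappa(X/Z,K_X+B(\bm v))$ if $\bm v\in\Qq^m$ or if $\kappa(X/Z,K_X+B(\bm v_0))\geq0$.
\end{enumerate}
\end{thm}

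The non-negativity of $\bm v_0$ is implicit in \cite{CHL22} and cannot be dropped; see Remark \ref{rem: sign}. The idea of the proofs can already be seen on a curve.

\begin{ex}[cf. {\cite[Example 2.10]{CHL22}}]
On $X=\Pp^1$ take $B=a(p_1+p_2)+(1-a)(p_3+p_4)$, with distinct points $p_j$ and $a\in(0,1)$ irrational. Lowering a single coefficient destroys the pseudo-effectivity of $K_X+B$. The obstruction is the equation $\deg(K_X+B)=0$. This is a rational linear relation among $1$ and the coefficients, so it survives when a $\Qq$-linear map $\varphi\colon\Rr\to\Rr$ with $\varphi(1)=1$ is applied to all of them.
\end{ex}

Proposition \ref{prop: key} says that every obstruction near $B$ is of this kind. There are a number $\tau<1$ and a finite set $\Gamma_1$ such that $K_X+\Delta$ is pseudo-effective as soon as $\Delta\geq\tau B$ and those coefficients of $B$ which lie in $\Gamma_1$ have been moved by some such $\varphi$. All other coefficients are free. In particular they can be rounded down to rational numbers, and this produces the sections required in Theorem \ref{thm: dcc}(3).

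The proof in \cite{CHL22} treats irrational coefficients and accumulating coefficients separately. The former are perturbed one parameter at a time, by an MMP and Nakamura's theorem on accumulation points \cite[Theorem 3.8]{Nak16}. For the latter, a second MMP gives the ACC for pseudo-effective thresholds and a lower approximation of $B$. The perturbations of a lower and an upper approximation are then compared in \cite[Proposition 5.1]{CHL22}. Our criterion replaces all of these steps. The substantial results we quote are Theorems \ref{thm: hmx}, \ref{thm: mfs}, and \ref{thm: hls}, each of which is also an input of \cite{CHL22}. The last of them, which builds on Nakamura's work, serves only to keep the perturbed pairs lc and plays no part in the criterion. No result of \cite{CHL22} is used.

Several ingredients are borrowed. Using the two ACC theorems of \cite{HMX14} to reach a $(K_X+B)$-trivial Mori fiber space goes back to \cite[Proposition 8.7]{DHP13} and \cite[Lemma 3.1]{Gon15}; see also \cite{DC16} and \cite[Theorems 2.13 and 3.1]{CHL22}. That numerical triviality persists on the rational envelope is exploited in \cite[Section 5]{HLS19} and \cite[Theorem 3.1]{CHL22}. Rounding coefficients up to a finite set is \cite[Theorem 5.18]{HLS19}, of which we reprove what we need, and the family of boundaries in Section \ref{sec5} has the same form as in \cite{CHL22}. What we add is the criterion, and the observation that it yields both theorems directly.

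\medskip

\noindent\textbf{Structure of the paper}. Section \ref{sec2} fixes notation and states the quoted results. Section \ref{sec3} proves the criterion. Theorems \ref{thm: polytope} and \ref{thm: dcc} are deduced from it, independently of each other, in Sections \ref{sec4} and \ref{sec5}.

\section{Preliminaries}\label{sec2}
All varieties are normal and quasi-projective, and our terminology is that of \cite{KM98,BCHM10}.

\subsection{Pairs and singularities}
A \emph{pair} $(X/Z,B)$ is given by a projective morphism $X\to Z$ and an $\Rr$-divisor $B\geq0$ with $K_X+B$ $\Rr$-Cartier. The notation $B\in\Gamma$ means that the nonzero coefficients of $B$ lie in $\Gamma$, and $B$ is a \emph{boundary} if $B\in[0,1]$. A set of real numbers is \emph{DCC} (resp. \emph{ACC}) if it contains no infinite strictly decreasing (resp. increasing) sequence. For subsets of $[0,1]$, the DCC is preserved by taking closures, finite unions, and the set of products of the elements of two sets.

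\begin{thm}[{\cite[Theorems 1.1 and 1.5]{HMX14}}]\label{thm: hmx}
Fix a positive integer $d$ and a DCC set $\Gamma\subset[0,1]$.
\begin{enumerate}
\item The thresholds $\lct(X;B):=\sup\{t\mid (X,tB)\text{ is lc}\}$, where $(X,0)$ is lc of dimension at most $d$ and $0\neq B\in\Gamma$ is $\Rr$-Cartier, form an ACC set.
\item There is a finite set $\Gamma_1\subset\Gamma$ such that $B\in\Gamma_1$ for every projective lc pair $(X,B)$ of dimension at most $d$ with $B\in\Gamma$ and $K_X+B\equiv0$.
\end{enumerate}
\end{thm}

\begin{thm}[{\cite[Corollary 1.3.3]{BCHM10}}]\label{thm: mfs}
Let $(X/Z,\Delta)$ be a $\Qq$-factorial dlt pair with $K_X+\Delta$ not pseudo-effective over $Z$. Then some $(K_X+\Delta)$-MMP $X\dashrightarrow Y$ over $Z$ ends with a Mori fiber space $Y\to T$ over $Z$. Thus $(Y,\Delta_Y)$ is $\Qq$-factorial dlt, $\dim T<\dim Y$, $\rho(Y/T)=1$, and $-(K_Y+\Delta_Y)$ is ample over $T$, where $\Delta_Y$ is the pushforward of $\Delta$.
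\end{thm}

The reference treats klt pairs, and the dlt case follows in the usual way. Take an ample $\Qq$-divisor $A$ so small that $K_X+\Delta+A$ is not pseudo-effective over $Z$. Then $\Delta+A$ is $\Rr$-linearly equivalent to a klt boundary, whose MMP with scaling of $A$ is also a $(K_X+\Delta)$-MMP.

\subsection{Rational envelopes}\label{sec: env}
Let $V$ be the rational envelope of $\bm v_0=(v_1^0,\dots,v_m^0)$. Rational points are dense in $V$. For every $\bm v=(v_1,\dots,v_m)\in V$ there is a $\Qq$-linear map
\begin{equation}\label{eq: phi}
\varphi_{\bm v}\colon\Rr\to\Rr\quad\text{with}\quad\varphi_{\bm v}(1)=1\quad\text{and}\quad\varphi_{\bm v}(v_i^0)=v_i\ \text{ for all }i.
\end{equation}
Indeed, each rational linear relation among $1,v_1^0,\dots,v_m^0$ also holds among $1,v_1,\dots,v_m$. So the map is well defined on the span of the former numbers, and we extend it arbitrarily.

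\begin{thm}[{\cite[Theorem 5.6]{HLS19}, cf. \cite[Theorem 1.6]{Nak16}}]\label{thm: hls}
Fix a positive integer $d$ and $\bm v_0\in\Rr_{\geq0}^m$. Then $\bm v_0$ has an open neighborhood $U$ in its rational envelope with the following property. If $D_1,\dots,D_m\geq0$ are Weil divisors on a variety $X$ of dimension $d$ and $(X,\sum v_i^0D_i)$ is an lc pair, then $(X,\sum v_iD_i)$ is an lc pair for all $\bm v\in U$.
\end{thm}

\subsection{Iitaka dimensions and invariant Iitaka dimensions}
Let $X\to Z$ be a projective morphism, $F$ a very general fiber of its Stein factorization, and $D$ an $\Rr$-divisor on $X$. If $\lfloor nD\rfloor$ is linearly equivalent over $Z$ to an effective divisor for some $n>0$, then $\kappa(X/Z,D)$ is the Iitaka dimension $\kappa(F,D|_F)$, understood as $0$ when $F$ is a point. Otherwise $\kappa(X/Z,D)=-\infty$. Hence
\begin{equation}\label{eq: eff}
\kappa(X/Z,D)\geq0\iff D+P\geq0\text{ for some $\Qq$-divisor }P\sim_{\Qq,Z}0.
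\end{equation}
If $D\sim_{\Rr,Z}G\geq0$, then $\kappa_\iota(X/Z,D):=\kappa(X/Z,G)$, and if there is no such $G$, then $\kappa_\iota(X/Z,D):=-\infty$. The choice of $G$ does not matter, and
\begin{equation}\label{eq: agree}
\kappa(X/Z,D)\geq0\implies\kappa(X/Z,D)=\kappa_\iota(X/Z,D);
\end{equation}
see \cite[Corollary 2.1.4 and Proposition 2.2.2]{Cho08}. We include the proofs of two more standard facts (cf. \cite[Lemmas 2.11 and 4.4]{CHL22}).

\begin{lem}\label{lem: iitaka}
Let $X\to Z$ be a projective morphism.
\begin{enumerate}
\item If $D$ is a $\Qq$-divisor with $\kappa_\iota(X/Z,D)\geq0$, then $\kappa(X/Z,D)\geq0$.
\item Let $D(\bm v)$ be an $\Rr$-divisor depending affinely on a point $\bm v$ of an open subset $V_0$ of an affine space. If $\kappa_\iota(X/Z,D(\bm v))\geq0$ on $V_0$, then $\kappa_\iota(X/Z,D(\bm v))$ is constant on $V_0$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) We have $D+\sum r_jP_j\geq0$ for some Cartier divisors $P_j\sim_Z0$ and real numbers $r_j$. This is a finite system of rational linear inequalities in the $r_j$, so it also has a rational solution.

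(2) Given $\bm v,\bm w\in V_0$, write $\bm v=s\bm w+(1-s)\bm u$ with $\bm u\in V_0$ and $0<s<1$. Choose effective divisors $G\sim_{\Rr,Z}D(\bm w)$ and $G'\sim_{\Rr,Z}D(\bm u)$. Then $D(\bm v)\sim_{\Rr,Z}sG+(1-s)G'$, and an integral multiple of the right side is at least $G$. Thus $\kappa_\iota(X/Z,D(\bm v))\geq\kappa_\iota(X/Z,D(\bm w))$. Now exchange $\bm v$ and $\bm w$.
\end{proof}

\section{Uniform pseudo-effective perturbations}\label{sec3}
In this section we fix a positive integer $d$ and a DCC set $\Gamma\subset(0,1]$ containing $1$. Conjecture \ref{conj: nv} is not assumed.

\begin{lem}\label{lem: gap}
There are a number $\tau\in(0,1)$ and a finite set $\Gamma_1\subset\Gamma$ such that the following hold whenever $\dim X\leq d$, $B\in\Gamma$, and both $K_X$ and $B$ are $\Rr$-Cartier.
\begin{enumerate}
\item If $(X,\tau B)$ is lc, then so is $(X,B)$.
\item Suppose that $X$ is projective and $B\neq0$. If $(X,tB)$ is lc and $K_X+tB\equiv0$ for some $t\in[\tau,1]$, then $t=1$ and $B\in\Gamma_1$.
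\end{enumerate}
\end{lem}
\begin{proof}
We show that each assertion holds for all $\tau$ close enough to $1$. By Theorem \ref{thm: hmx}(1), for such $\tau$ no threshold $\lct(X;B)$ lies in $[\tau,1)$. This gives (1).

Suppose that there are pairs $(X_n,t_nB_n)$ as in (2) with $t_n$ strictly increasing to $1$, and pick a nonzero coefficient $b_n$ of $B_n$. The set $\{t_nb\mid n\geq1,\ b\in\Gamma\}$ is DCC, so by Theorem \ref{thm: hmx}(2) the product $t_nb_n$ is constant along a subsequence. Along it $b_n\in\Gamma$ strictly decreases, which is impossible. Hence $t=1$ once $\tau$ is close to $1$, and we take the set $\Gamma_1$ of Theorem \ref{thm: hmx}(2).
\end{proof}

\begin{prop}\label{prop: key}
Take $\tau$ and $\Gamma_1$ from Lemma \ref{lem: gap}. Let $(X/Z,B)$ be an lc pair of dimension $d$ with $B\in\Gamma$ and $K_X+B$ pseudo-effective over $Z$. Let $\Delta$ be a boundary with $K_X+\Delta$ $\Rr$-Cartier, and $\varphi\colon\Rr\to\Rr$ a $\Qq$-linear map with $\varphi(1)=1$. Suppose that
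\begin{itemize}
\item[(a)] $\Delta\geq\tau B$, and
\item[(b)] $\mult_S\Delta=\varphi(\mult_SB)$ for every prime divisor $S$ with $\mult_SB\in\Gamma_1$.
\end{itemize}
Then $K_X+\Delta$ is pseudo-effective over $Z$.
\end{prop}
\begin{proof}
Pass to a common log resolution, and replace each of $B$ and $\Delta$ by its strict transform plus the reduced exceptional divisor. The hypotheses persist because $(X,B)$ is lc, $1\in\Gamma$, and $\varphi(1)=1$, and the conclusion descends by pushforward. So we may assume that $(X,\Delta)$ is $\Qq$-factorial dlt.

Suppose that $K_X+\Delta$ is not pseudo-effective over $Z$. Take $X\dashrightarrow Y\to T$ as in Theorem \ref{thm: mfs}, and let $B_Y$ be the pushforward of $B$. Since $(Y,\Delta_Y)$ is lc and $\Delta_Y\geq\tau B_Y$, the pair $(Y,B_Y)$ is lc by Lemma \ref{lem: gap}(1).

Let $F$ be a general fiber of $Y\to T$ and $C\subset F$ a curve. As $Y$ is $\Qq$-factorial and $\rho(Y/T)=1$, every prime divisor has non-negative rational degree on $C$, and this degree is zero unless the divisor dominates $T$. The pushforward $K_Y+B_Y$ is pseudo-effective over $Z$, so
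$$(K_Y+\tau B_Y)\cdot C\leq(K_Y+\Delta_Y)\cdot C<0\leq(K_Y+B_Y)\cdot C.$$
Hence $B_Y\cdot C>0$, and $K_Y+tB_Y\equiv_T0$ for some $t\in(\tau,1]$.

Let $S_1,\dots,S_r$ be the components of $B_Y$ that dominate $T$. Their coefficients $b_1,\dots,b_r$ are exactly the coefficients of $B_Y|_F$. Lemma \ref{lem: gap}(2), applied to the lc pair $(F,tB_Y|_F)$, shows that $t=1$ and that every $b_j$ lies in $\Gamma_1$. In particular
$$K_Y\cdot C+\sum_{j=1}^rb_j\,(S_j\cdot C)=0.$$
The intersection numbers here are rational. Applying $\varphi$ and using (b), we obtain
$$0=K_Y\cdot C+\sum_{j=1}^r\varphi(b_j)\,(S_j\cdot C)\leq(K_Y+\Delta_Y)\cdot C<0,$$
a contradiction.
\end{proof}

\section{Uniform rational polytopes for Iitaka dimensions}\label{sec4}

\begin{proof}[Proof of Theorem \ref{thm: polytope}]
The nonzero coefficients of $B(\bm v_0)$ lie in the finite set
$$\Gamma:=\{1\}\cup\Big((0,1]\cap\sum_{i=1}^m\Zz_{\geq0}\,v_i^0\Big).$$
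Take $\tau$ from Lemma \ref{lem: gap} and $U$ from Theorem \ref{thm: hls}. Let $V$ be the rational envelope of $\bm v_0$, and set
$$V_0:=\{\bm v\in U\mid v_i>\tau v_i^0\text{ whenever }v_i^0>0\}.$$
Then (1) holds. Write $D(\bm v):=K_X+B(\bm v)$, and let $\bm v\in V_0$. Since $v_i=0$ whenever $v_i^0=0$, we have $B(\bm v)\geq\tau B(\bm v_0)$. The map \eqref{eq: phi} satisfies $\mult_SB(\bm v)=\varphi_{\bm v}(\mult_SB(\bm v_0))$ for every prime divisor $S$. So $D(\bm v)$ is pseudo-effective over $Z$ by Proposition \ref{prop: key}. Conjecture \ref{conj: nv} and Lemma \ref{lem: iitaka}(2) now give (2).

By \eqref{eq: agree}, for (3) it is enough to show that $\kappa(X/Z,D(\bm v))\geq0$. For rational $\bm v$ this is Lemma \ref{lem: iitaka}(1). In the other case, \eqref{eq: eff} gives a $\Qq$-divisor $P\sim_{\Qq,Z}0$ with $D(\bm v_0)+P\geq0$. Each coefficient of $D(\bm w)+P$ is an affine function of $\bm w$ defined over $\Qq$, so it is either positive at $\bm v_0$ or identically zero on $V$. Hence $D(\bm w)+P\geq0$ for all $\bm w$ in an open neighborhood $N$ of $\bm v_0$ in $V$.

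For small rational $s>0$, the homeomorphism $\bm w\mapsto(\bm v-s\bm w)/(1-s)$ of $V$ sends $\bm v_0$ into $V_0$. It therefore sends some $\bm w\in N$ to a rational point $\bm u\in V_0$. By the rational case, $D(\bm u)+P'\geq0$ for some $\Qq$-divisor $P'\sim_{\Qq,Z}0$. As $\bm v=s\bm w+(1-s)\bm u$, we get
$$D(\bm v)+sP+(1-s)P'\geq0,$$
and $\kappa(X/Z,D(\bm v))\geq0$ by \eqref{eq: eff}.
\end{proof}

\begin{rem}\label{rem: sign}
The statement in \cite{CHL22} is printed with $\bm v_0\in\Rr^m$. If the $D_i$ have no common components this is no more general, because $v_i^0<0$ then forces $D_i=0$. If cancellation is allowed, already (1) fails. For instance, let $p$ be a point on an elliptic curve, and take $\bm v_0=(\sqrt2,-1)$, $D_1=np$, and $D_2=\lfloor n\sqrt2\rfloor p$. Then $B(\bm v_0)$ is a boundary, while $B(\sqrt2+\frac1n,-1)$ has coefficient greater than $1$.
\end{rem}

\section{Uniform perturbation of DCC coefficients}\label{sec5}

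\begin{proof}[Proof of Theorem \ref{thm: dcc}]
\textbf{Step 1}. We choose the constants.

Replace $\Gamma$ by the closure of $(\Gamma\setminus\{0\})\cup\{1\}$. It is now a compact DCC set with minimum $\gamma>0$. Take $\tau$ and $\Gamma_1$ from Lemma \ref{lem: gap}. Only finitely many of the sets $\Gamma\cap[0,\tau^n]$, $n\in\Zz_{\geq0}$, are nonempty. Adding their maxima to $\Gamma_1$, we get a finite set $\Gamma^+=\{v_1^0,\dots,v_m^0\}\subset\Gamma$. For $b\in\Gamma$, let $b^+$ be the least element of $\Gamma^+$ with $b^+\geq b$. If $\tau^{n+1}<b\leq\tau^n$, then $b^+\leq\tau^n$. Therefore
\begin{equation}\label{eq: round}
\tau b^+<b\leq b^+\ \text{ for }b\in\Gamma,\qquad\text{and}\qquad b^+=b\ \text{ for }b\in\Gamma_1.
\end{equation}

Let $U$ be given by Theorem \ref{thm: hls} for $\bm v_0:=(v_1^0,\dots,v_m^0)$, and set
$$V_0:=\{\bm v\in U\mid\|\bm v-\bm v_0\|_\infty<(1-\tau)\gamma\}.$$
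Choose rational points $\bm v_i=(v_1^i,\dots,v_m^i)\in V_0$ and weights $a_i\in(0,1]$, for $1\leq i\leq k$, with $\sum a_i=1$ and $\sum a_i\bm v_i=\bm v_0$. The set
$$\Gamma_0:=[0,1]\cap\bigcup_{i=1}^k\bigcup_{l=1}^m\,(\Gamma+v_l^i-v_l^0)$$
lies in a finite union of translates of $\Gamma$, so it is DCC. These choices involve only $d$ and $\Gamma$.

\medskip

\noindent\textbf{Step 2}. We construct the decomposition and prove (1) and (2).

Write $B=\sum b_jS_j$ with distinct prime divisors $S_j$, and put $B^+:=\sum b_j^+S_j$. The $S_j$ are $\Qq$-Cartier, so $K_X$ is $\Rr$-Cartier. By \eqref{eq: round} we have $\tau B^+\leq B$, and so $(X,B^+)$ is lc by Lemma \ref{lem: gap}(1). Let $D_l$ be the sum of the $S_j$ with $b_j^+=v_l^0$. For $\bm v\in V_0$ define
$$B^+(\bm v):=\sum_{l=1}^mv_lD_l\qquad\text{and}\qquad B(\bm v):=B^+(\bm v)-(B^+-B).$$
Then $B(\bm v)$ is affine in $\bm v$, and $B(\bm v_0)=B$. With $\varphi_{\bm v}$ as in \eqref{eq: phi},
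\begin{equation}\label{eq: coeff}
\mult_{S_j}B(\bm v)=b_j+\varphi_{\bm v}(b_j^+)-b_j^+>b_j-(1-\tau)\gamma\geq\tau b_j.
\end{equation}
In particular $0\leq B(\bm v)\leq B^+(\bm v)$. The pair $(X,B^+(\bm v))$ is lc by the choice of $U$, hence so is $(X,B(\bm v))$. The divisors $B_i:=B(\bm v_i)$ thus satisfy $\sum a_iB_i=B$, (1), and (2).

\medskip

\noindent\textbf{Step 3}. We prove (3).

If $b_j\in\Gamma_1$, then $b_j^+=b_j$, and the coefficient in \eqref{eq: coeff} is $\varphi_{\bm v}(b_j)$. So Proposition \ref{prop: key} shows that $K_X+B(\bm v)$ is pseudo-effective over $Z$ for every $\bm v\in V_0$. By Conjecture \ref{conj: nv} and Lemma \ref{lem: iitaka}(2),
$$\kappa_\iota(X/Z,K_X+B_i)=\kappa_\iota(X/Z,K_X+B)\geq0.$$

In view of \eqref{eq: agree}, it remains to see that $\kappa(X/Z,K_X+B_i)\geq0$. If $b_j\in\Gamma_1$, then $\mult_{S_j}B_i$ is a coordinate of $\bm v_i$, hence rational. As the inequality \eqref{eq: coeff} is strict, we can lower the other coefficients of $B_i$ to get a $\Qq$-divisor $\Delta$ with $\tau B\leq\Delta\leq B_i$. The pair $(X,\Delta)$ is lc, and Proposition \ref{prop: key} still applies to $\Delta$ and $\varphi_{\bm v_i}$. By Conjecture \ref{conj: nv} and Lemma \ref{lem: iitaka}(1), $\kappa(X/Z,K_X+\Delta)\geq0$. Since $B_i\geq\Delta$, we conclude from \eqref{eq: eff} that $\kappa(X/Z,K_X+B_i)\geq0$.
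\end{proof}

\begin{rem}
Refinements like those in \cite[Theorems 4.5 and 5.6]{CHL22} follow by convexity, as they do there. Given $\epsilon>\epsilon'>0$, put $\lambda:=\epsilon'/\epsilon$. In either proof, take $V_0$ to be a ball about $\bm v_0$, and then shrink it by the factor $1-\lambda$. Each $B(\bm v)$ now has the form $\lambda B(\bm v_0)+(1-\lambda)B'$, where $(X,B')$ is lc and $K_X+B'$ is pseudo-effective over $Z$. So $(X,B(\bm v))$ is klt (resp. $\epsilon'$-lc, $\epsilon'$-plt, $\epsilon'$-klt) if $(X,B(\bm v_0))$ is klt (resp. $\epsilon$-lc, $\epsilon$-plt, $\epsilon$-klt). Bigness over $Z$ of the boundary, or of the log canonical divisor, is inherited in the same way. Conjecture \ref{conj: nv} is unnecessary when $K_X+B(\bm v_0)$ is big over $Z$. For klt pairs whose boundary is big over $Z$, it can be replaced by \cite[Theorem D]{BCHM10}.
\end{rem}

\end{document}
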